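\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\title[Skew anticommutators and the Jordan L'vov--Kaplansky conjecture]{Anticommutators of skew matrices\\ and\\ the Jordan L'vov--Kaplansky conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jordan version of the L'vov--Kaplansky conjecture asserts that the values of a multilinear Jordan polynomial on symmetric matrices form a vector space. Over the real numbers, it is known to hold in degree at most three and in size at most two. It is shown here to fail in degree four and size three. A multilinear Jordan polynomial of degree nine is then constructed and seen to be a counterexample in every size $n\geq 3$, over every field of characteristic different from two. The obstruction is that an anticommutator of skew matrices is never an idempotent of rank one. Finally, in characteristic zero, the images of multilinear Jordan polynomials are identified with those of the multilinear covariants of the orthogonal group. For $n$ odd, the variety of complex symmetric matrices of rank at most $r$ is thereby obtained as an image for every $r\geq 2$, so that an image need not even be Zariski dense in its linear span.
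\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper disproves the L'vov--Kaplansky conjecture for the Jordan algebra $H_n(F)$ of symmetric $n\times n$ matrices, for all $n\geq 3$. With the notation $a\circ b=ab+ba$, the two counterexamples are the full linearisations of
\[[x,y]^2\qquad\text{and}\qquad \Bigl[\,[x,y]^2,\bigl[[x,y],s\bigr]\Bigr]\circ[z,w]\ .\]
They will be denoted $f_4$ and $f_9$, according to their degrees. The image of $f_4$ on $H_3(\mathbb{R})$ is not a vector space, and neither the degree nor the size can be lowered. The image of $f_9$ on $H_n(F)$ is not a vector space, whatever the size $n\geq 3$ and the field $F$ of characteristic different from two. We shall also find that for $n$ odd an image can be very small: over $\mathbb{C}$, it can be a variety of dimension $2n-1$ spanning the whole algebra. Let us first recall where the problem comes from.

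The original conjecture, attributed to L'vov \cite[Problem 1.98]{Dn} and to Kaplansky, concerns associative polynomials. It states that the image of a multilinear polynomial on the matrix algebra $M_n(F)$ is a vector space. Kanel-Belov, Malev and Rowen proved it for $n=2$ over quadratically closed fields \cite{KMR2} and obtained partial results for $n=3$ \cite{KMR3}. Recently, Vitas has proved it for complex matrices that are large enough with respect to the polynomial \cite{Vi}. We refer to \cite{BM,KMRY} for surveys.

The same statement makes sense for any finite-dimensional simple algebra, associative or not. Its Jordan version was taken up by Ma and Oliva \cite{MO}, who proved that a multilinear Jordan polynomial of degree three has a vector space as its image on $H_n(\mathbb{R})$ and on $H_n(\mathbb{C})$. Malev, Yavich and Shayer \cite{MYS} proved the conjecture in every degree for the real spin factors, and in particular for $H_2(\mathbb{R})$. The first case left open by these two results is thus that of degree four on $H_3(\mathbb{R})$.

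Our counterexamples come from the fact that the commutator of two symmetric matrices is skew, and that there are fewer skew matrices than symmetric ones. The closest earlier observation known to us concerns polynomials with involution. Centrone and de Mello \cite[Example 8.1]{CM} note that the products of two skew $3\times 3$ matrices span $M_3(F)$ but lie on a hypersurface. Two things are needed to go from there to the Jordan conjecture in all sizes. The first is an obstruction that does not disappear when $n$ grows. The second is a polynomial to which this obstruction applies and which is expressed with the Jordan product alone. The natural candidate $[x,y]\circ[z,w]$ is not a Jordan polynomial, because it involves the tetrad $xyzw+wzyx$ of Cohn \cite{Co}. To get around this we borrow Zelmanov's idea of polynomials that ``eat'' tetrads \cite{Ze,MZ}. We only need a skew polynomial with this property, and a short computation provides one.

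The text is organised in the following way. The polynomials $f_4$ and $f_9$ are defined in Section \ref{sec-J}, where they are checked to be Jordan polynomials. The constraints satisfied by the anticommutator of two skew matrices are established in Section \ref{sec-AB}. These two ingredients are put together in Section \ref{sec-main} to disprove the conjecture. In Section \ref{sec-cov}, the images of Jordan polynomials are related to the covariants of the orthogonal group, and the determinantal varieties are obtained as images in odd size. Section \ref{sec-concl} lists the questions that we have not settled.

\section{Two multilinear Jordan polynomials}\label{sec-J}

\subsection{Jordan polynomials.}
Throughout, $F$ is a field of characteristic different from two. Let $F\langle X\rangle$ be the free associative algebra on a countable set of variables. We denote by $h\mapsto h^*$ the antiautomorphism fixing the variables, and we set:
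\[a\circ b=ab+ba\,,\qquad [a,b]=ab-ba\,,\qquad \{h\}=h+h^*\ .\]

\begin{definition}
The space $\cJ$ of Jordan polynomials is the smallest subspace of $F\langle X\rangle$ containing the variables and stable under $\circ$. The image of $f\in\cJ$ on $H_n(F)$ is the set of values taken by $f$ when the variables are replaced by elements of $H_n(F)$.
\end{definition}

The space $\cJ$ is stable under the substitution of Jordan polynomials for the variables, and it contains the multihomogeneous components of its elements. Hence it contains their linearisations. On symmetric matrices, the value of $h^*$ is the transpose of the value of $h$. So Jordan polynomials take symmetric values, while the polynomials with $h^*=-h$ take skew values.

For $a,b,c\in\cJ$, expanding the right-hand sides gives:
\begin{equation}\label{basic}
\begin{array}{rcl}
\{ab\}&=&a\circ b\,,\\[0.4em]
2\{abc\}&=&a\circ(b\circ c)+c\circ(a\circ b)-b\circ(a\circ c)\,,\\[0.4em]
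[[a,b],c]&=&a\circ(b\circ c)-b\circ(a\circ c)\ .
\end{array}
\end{equation}
These three elements therefore belong to $\cJ$, and so do $a^2$ and $aba$.

We now fix two variables $x,y$ and put:
\[D=[x,y]\,,\qquad \partial a=[D,a]\ .\]
We have $D^*=-D$, and $\partial\cJ\subset\cJ$ by (\ref{basic}). Moreover, for $a\in\cJ$,
\begin{equation}\label{D2}
D^2=x\circ(yxy)-xy^2x-yx^2y\ \in\cJ\,,\qquad 2DaD=D^2\circ a-\partial^2a\ \in\cJ\ .
\end{equation}

\subsection{A skew polynomial that eats tetrads.}
Let $s$ be a third variable and consider the following element of degree seven:
\begin{equation}\label{defQ}
Q(x,y,s)=[D^2,\partial s]=D(\partial^2s)+(\partial^2s)D\ .
\end{equation}
It is a commutator of two Jordan polynomials. Thus $Q^*=-Q$, and $[Q,\cJ]\subset\cJ$ by (\ref{basic}).

\begin{prop}\label{prop-eat}
For all $z,w\in\cJ$, the element $Q\circ[z,w]$ is a Jordan polynomial.
\end{prop}
\begin{proof}
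For $a,b\in\cJ$, Formulas (\ref{basic}) and (\ref{D2}) give
\[\{(\partial a)Db\}=\{(DaD)b\}-\{aD^2b\}\ \in\cJ\ .\]
Since $\{aDb\}=-\{bDa\}$, we obtain, for $a,b\in\cJ$:
\begin{equation}\label{step1}
\{aDb\}\in\cJ\qquad\text{as soon as $a$ or $b$ is in $\partial\cJ$.}
\end{equation}

For $a,b,c\in\cJ$, the difference $\{aDbc\}-\{abDc\}=\{a(\partial b)c\}$ is in $\cJ$. We denote by $\psi(a,b,c)$ the common class of $\{aDbc\}$ and $\{abDc\}$ in the vector space $F\langle X\rangle/\cJ$. From the identity $\{aDb\}\circ c=\{aDbc\}+\{caDb\}$ and from (\ref{step1}), we get
\[\psi(a,b,c)=-\psi(c,a,b)\qquad\text{as soon as $a$ or $b$ is in $\partial\cJ$.}\]
If two of the elements $a,b,c$ are in $\partial\cJ$, this relation can be applied three times in a row and yields $\psi(a,b,c)=-\psi(a,b,c)$. Consequently:
\begin{equation}\label{step2}
\psi(a,b,c)=0\qquad\text{if two of $a,b,c$ are in $\partial\cJ$.}
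\end{equation}

Next, for $z,a,w\in\cJ$, we have
\[(DzD)aw-z(DaD)w=[D,zDa]\,w=(\partial z)Daw+zD(\partial a)w\ .\]
Applying $\{\cdot\}$ sends the left-hand side into $\cJ$, so that $\psi(z,\partial a,w)=-\psi(\partial z,a,w)$. Taking $a=\partial s$ and using (\ref{step2}), we find $\psi(z,\partial^2s,w)=0$. By (\ref{defQ}), the class of $\{zQw\}$ is $2\psi(z,\partial^2s,w)$. Hence $\{zQw\}\in\cJ$, and therefore
\[\{Qzw\}=\{zQw\}+\{[Q,z]w\}\ \in\cJ\qquad\text{for all $z,w\in\cJ$.}\]
The result follows since $Q\circ[z,w]=\{Qzw\}-\{Qwz\}$.
\end{proof}

\subsection{Linearisation.}
Take variables $x_1,x_2,x_3,y_1,y_2,y_3$ and set $D_{ij}=[x_i,y_j]$. The multilinear component of $Q(x_1+x_2+x_3,\,y_1+y_2+y_3,\,s)$ is:
\begin{equation}\label{Qlin}
\widetilde{Q}=\sum_{\sigma,\tau\in S_3}\bigl[D_{\sigma(1)\tau(1)}D_{\sigma(2)\tau(2)},\,[D_{\sigma(3)\tau(3)},s]\bigr]\ .
\end{equation}
As $*$ preserves multidegrees, we have $\widetilde{Q}^*=-\widetilde{Q}$.

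\begin{definition}
With two further variables $z,w$, the multilinear polynomials $f_4$ and $f_9$ are:
\[f_4=[x,y]\circ[z,w]+[x,w]\circ[z,y]\,,\qquad f_9=\widetilde{Q}\circ[z,w]\ .\]
\end{definition}

They are the full linearisations of $D^2$ and of $Q\circ[z,w]$. By (\ref{D2}) and Proposition \ref{prop-eat}, both are Jordan polynomials. On symmetric matrices, every value of $f_9$ is an anticommutator of two skew matrices, and every value of $f_4$ is a sum of two such anticommutators.

\section{The anticommutator of two skew matrices}\label{sec-AB}

In this section, $A$ and $B$ are skew $n\times n$ matrices over $F$ and $S=A\circ B$. We write $(u,v)=u^Tv$ for $u,v\in F^n$, and $I$ for the identity matrix.

\subsection{Sizes three and four.}
In these two sizes, the matrix $S$ satisfies a cubic equation.

\begin{prop}\label{prop-34}
If $n=3$, there are $u,v\in F^3$ such that
\begin{equation}\label{size3}
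S-\tfrac{1}{2}(\tr S)I=uv^T+vu^T\,,
\end{equation}
and in particular this matrix is singular. If $n=4$, the matrix $S_0=S-\frac14(\tr S)I$ satisfies $\tr S_0^3=0$.
\end{prop}
\begin{proof}
For $n=3$, the matrices $A$ and $B$ are the vector products by some $u$ and $v$. Then $AB=vu^T-(u,v)I$, so that $S=uv^T+vu^T-2(u,v)I$ and $\tr S=-4(u,v)$.

For $n=4$, we identify $F^4$ with the quaternion algebra $(-1,-1)_F$, the basis $1,i,j,k$ being orthonormal. Let $l_p$ and $r_q$ be the left and right multiplications. They commute with each other, and $\tr(l_pr_q)=4\,\mathrm{Re}(p)\,\mathrm{Re}(q)$. We can write $A=l_a+r_b$ and $B=l_c+r_d$ with $a,b,c,d$ pure quaternions. Since $a\circ c$ and $b\circ d$ are scalars, we have
\[S_0=2(l_ar_d+l_cr_b)\ .\]
So $S_0^3$ is a linear combination of operators $l_pr_q$ where $p$ is a product of three factors taken among $a$ and $c$. Up to a cyclic permutation, which preserves the real part, such a product starts with a square. This square is a scalar and the remaining factor is pure. Hence $\mathrm{Re}(p)=0$.
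\end{proof}

\subsection{Values of rank one.}
For general $n$, our constraints all come from the following observation:
\begin{equation}\label{orth}
MA+AM=0\quad\Longrightarrow\quad\tr(MS)=\tr\bigl((MA+AM)B\bigr)=0\ .
\end{equation}
Since $-A=A^T$, such an $M$ intertwines $A$ with its transpose. We use the classical symmetric intertwiners attached to the Jordan blocks of $A$ (see \cite{TZ}).

\begin{prop}\label{prop-rank1}
If $S$ has rank one, then $\tr S=0$.
\end{prop}
\begin{proof}
We may assume that $F$ is algebraically closed. Then $S=uu^T$ for some $u\in F^n$, and we must show that $(u,u)=0$. Decompose $F^n$ into Jordan blocks for $A$:
\[F^n=\bigoplus_iV_i\,,\qquad V_i\cong F[t]/(t^{k_i})\,,\]
where $A$ acts on $V_i$ as the multiplication by $\mu_i+t$. We denote by $v_i$ the component of a vector $v$ in $V_i$.

Fix $i$ and a linear form $\varphi$ on the algebra $F[t]/(t^{k_i})$. The bilinear form $\beta(v,w)=\varphi(v_iw_i)$ on $F^n$ satisfies $\beta(Av,w)=\beta(v,Aw)$. Its matrix $M$ thus satisfies $A^TM=MA$, that is, $MA+AM=0$. By (\ref{orth}),
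\[\varphi(u_i^2)=u^TMu=\tr(MS)=0\ .\]
As $\varphi$ is arbitrary, $u_i^2=0$. In other words:
\begin{equation}\label{half}
u_i\in(A-\mu_i)^{m_i}V_i\,,\qquad\text{where }m_i=\lceil k_i/2\rceil\ .
\end{equation}

We now check that $(u_i,u_j)=0$ for all $i,j$, equal or not. We may assume that $k_i\geq k_j$. Since $A$ is skew, we have for all $v,w$ and $m$:
\begin{equation}\label{adj}
\bigl((A-\mu_i)^mv,w\bigr)=(-1)^m\bigl(v,(A+\mu_i)^mw\bigr)\ .
\end{equation}
If $\mu_i+\mu_j\neq0$, then $A+\mu_i$ is invertible on $V_j$, and (\ref{adj}) with $m=k_i$ shows that $V_i$ is orthogonal to $V_j$. If $\mu_i+\mu_j=0$, write $u_i=(A-\mu_i)^{m_i}v$. Then
\[(u_i,u_j)=(-1)^{m_i}\bigl(v,(A-\mu_j)^{m_i}u_j\bigr)\,,\]
which vanishes by (\ref{half}) because $m_i+m_j\geq k_j$. Summing over $i,j$ gives $(u,u)=0$.
\end{proof}

\subsection{Real matrices.}
Over $\mathbb{R}$, a whole neighbourhood of each matrix of rank one is excluded.

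\begin{prop}\label{prop-real}
If $F=\mathbb{R}$, the eigenvalues $\lambda_1,\dots,\lambda_n$ of $S$, in any order, satisfy
\[|\lambda_1|\leq|\lambda_2|+\dots+|\lambda_n|\ .\]
\end{prop}
\begin{proof}
Let $u_1,\dots,u_n$ be a corresponding orthonormal basis of eigenvectors. The space $\mathbb{R}^n$ is the orthogonal sum of $\ker A$ and of planes on which $A$ is a multiple of a rotation by a right angle. Define $M$ to be the identity on $\ker A$ and, on each of these planes, a reflection fixing the component of $u_1$. The matrix $M$ is orthogonal, anticommutes with $A$ and fixes $u_1$. By (\ref{orth}),
\[0=\tr(MS)=\lambda_1+\sum_{i\geq2}\lambda_i\,(u_i,Mu_i)\,,\]
and $|(u_i,Mu_i)|\leq1$ for all $i$.
\end{proof}

\section{The two counterexamples}\label{sec-main}

Let $E_{ij}$ be the matrix units and set $S_{ij}=E_{ij}+E_{ji}$ and $K_{ij}=E_{ij}-E_{ji}$. For distinct $i,j,k$, we have:
\begin{equation}\label{units}
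[E_{ii},S_{ij}]=K_{ij}\,,\qquad K_{ij}^2=-(E_{ii}+E_{jj})\,,\qquad K_{ij}\circ K_{jk}=S_{ik}\ .
\end{equation}
For $n\geq3$, the matrices $E_{ii}+E_{jj}$ with $i\neq j$ span the diagonal matrices, since
\[2E_{ii}=(E_{ii}+E_{jj})+(E_{ii}+E_{kk})-(E_{jj}+E_{kk})\ .\]

\subsection{The smallest real counterexample.}
We start with the polynomial of degree four.

\begin{thm}\label{thm-4}
The identity matrix is a linear combination of values of $f_4$ on $H_3(\mathbb{R})$, but it is not a value. So the image of $f_4$ on $H_3(\mathbb{R})$ is not a vector space.
\end{thm}
\begin{proof}
For $x=z=E_{ii}$ and $y=w=S_{ij}$, the value of $f_4$ is $4K_{ij}^2=-4(E_{ii}+E_{jj})$. This gives the first assertion.

Let $S$ be any value of $f_4$. The left-hand side of (\ref{size3}) is linear in $S$, so there are $u,v,u',v'\in\mathbb{R}^3$ with
\[S-\tfrac12(\tr S)I=uv^T+vu^T+u'v'^T+v'u'^T\ .\]
For a unit vector $a$ orthogonal to $u$ and $u'$, we obtain $(a,Sa)=\frac12\tr S$. If $S=I$, this reads $1=\frac32$.
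\end{proof}

\begin{rem}
This example is minimal in both degree and size. In degree one or two, a multilinear Jordan polynomial is a multiple of $x$ or of $x\circ y$, so it is zero or surjective. The image is a vector space in degree three by \cite{MO}, and in size two by \cite{MYS}.
\end{rem}

\subsection{A counterexample in every size.}
The polynomial $f_9$ requires no positivity and no restriction on the size.

\begin{thm}\label{thm-9}
Let $F$ be a field of characteristic different from two and let $n\geq3$. The values of $f_9$ span $H_n(F)$, and $E_{11}$ is not one of them. So the image of $f_9$ on $H_n(F)$ is not a vector space. Moreover:
\begin{itemize}
\item for $F=\mathbb{R}$, the image is not dense in $H_n(\mathbb{R})$ for the usual topology;
\item for $F$ of characteristic zero and $n\in\{3,4\}$, it is not Zariski dense.
\end{itemize}
\end{thm}
\begin{proof}
We evaluate (\ref{Qlin}) at
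\[x_1=x_2=E_{11}\,,\quad y_1=y_2=S_{12}\,,\quad x_3=E_{33}\,,\quad y_3=S_{23}\,,\quad s=E_{33}\ .\]
For $i,j\in\{1,2\}$, we have $D_{ij}=K_{12}$ and $D_{i3}=D_{3j}=0$, while $D_{33}=-K_{23}$. As $K_{12}$ commutes with $s$, only the four terms with $\sigma(3)=\tau(3)=3$ remain. With $[-K_{23},E_{33}]=-S_{23}$, they give
\[\widetilde{Q}=4\,[K_{12}^2,-S_{23}]=4\,[E_{11}+E_{22},S_{23}]=4K_{23}\ .\]
Permuting the indices and rescaling $s$, we see that every $K_{ij}$ is a value of $\widetilde{Q}$. Every $K_{ij}$ is also a value of $[z,w]$. By (\ref{units}), the values of $f_9$ include all the matrices $-2(E_{ii}+E_{jj})$ and $S_{ij}$ with $i\neq j$, and these span $H_n(F)$.

On the other hand, every value of $f_9$ is an anticommutator of two skew matrices. Proposition \ref{prop-rank1} excludes $E_{11}$. Over $\mathbb{R}$, Proposition \ref{prop-real} excludes a neighbourhood of $E_{11}$. For $n\in\{3,4\}$, the values satisfy the cubic equations of Proposition \ref{prop-34}, and in characteristic zero these equations fail at $E_{11}$.
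\end{proof}

\begin{rem}
The polynomial $f_9$ does not depend on $n$. The asymptotic theorem of \cite{Vi} for associative polynomials thus has no analogue for Jordan polynomials on symmetric matrices.
\end{rem}

\section{Covariants and determinantal images}\label{sec-cov}

In this section, $F$ has characteristic zero, $\Fb$ is its algebraic closure and $n\geq3$. We write $H=H_n(F)$, $\overline{H}=H_n(\Fb)$ and $N=\dim H$. We use two classical facts \cite{Ja}: the Jordan algebra $\overline{H}$ is simple, and each of its automorphisms is the conjugation by an element of $O_n(\Fb)$.

\begin{definition}
A multilinear map $\Phi:H^d\to H$, with $d\geq1$, is a covariant if its extension to $\overline{H}$ commutes with conjugation by $O_n(\Fb)$.
\end{definition}

Every multilinear Jordan polynomial defines a covariant. We are going to see that the converse is true at the level of images.

\subsection{Absorbing the traces.}
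Let $R$ be the unital $F$-algebra of polynomial functions of symmetric matrices generated by the functions $\tr a$, with $a\in\cJ$. The next statement is an instance of the method of Razmyslov and Zubrilin \cite{Ra,Zu}.

\begin{prop}\label{prop-frame}
There are Jordan polynomials $w_1,\dots,w_N$ whose values at some point form a basis of $\overline{H}$, and such that for all $j$ and all $r\in R$ the map $rw_j$ is given by a Jordan polynomial.
\end{prop}
\begin{proof}
Let $L_a$ be the operator $b\mapsto a\circ b$. Since $\overline{H}$ is simple, Burnside's theorem shows that the products of operators $L_a$ span $\End(\overline{H})$. Consider the expression
\begin{equation}\label{capelli}
c=\sum_{\sigma\in S_N}\sgn(\sigma)\,T_1L_{u_{\sigma(1)}}T_2L_{u_{\sigma(2)}}\cdots T_NL_{u_{\sigma(N)}}v\ .
\end{equation}
If $u_1,\dots,u_N$ is a basis of $\overline{H}$, the operators $L_{u_i}$ are linearly independent because $L_uI=2u$. Their antisymmetrised tensor product is then non-zero. So there are vectors $v_i$ and linear forms $\varphi_i$ with $\sum_\sigma\sgn(\sigma)\prod_i\varphi_i(L_{u_{\sigma(i)}}v_i)\neq0$. Setting $v_0=I$, $T_i(b)=\varphi_i(b)v_{i-1}$ and $v=v_N$ makes (\ref{capelli}) non-zero. By multilinearity, it remains non-zero for some choice in which each $T_i$ is a product of operators $L_a$. Replacing all these elements $a$, together with the $u_i$ and $v$, by distinct variables, we obtain a Jordan polynomial $c$. It is not identically zero on $\overline{H}$, and it is multilinear and alternating in $u_1,\dots,u_N$.

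The trace of $L_a$ on $H$ is $(n+1)\tr a$. So any map $c'$ that is multilinear and alternating in $u_1,\dots,u_N\in H$ satisfies
\[\sum_{i=1}^Nc'(u_1,\dots,a\circ u_i,\dots,u_N)=(n+1)(\tr a)\,c'(u_1,\dots,u_N)\ .\]
By induction on the number of traces, $rc$ is given by a Jordan polynomial whenever $r\in R$ does not involve the variables $u_i$. If $r$ does involve them, we rename them in $r$ and substitute back afterwards.

This property of $c$ is inherited by $Pc$, for any product $P$ of multiplications by new variables. By Burnside's theorem again, $N$ such polynomials can be chosen whose values at some point form a basis.
\end{proof}

\subsection{Images of covariants.}
The polynomials $w_j$ provide a frame in which any covariant can be expanded.

\begin{thm}\label{thm-cov}
A subset of $H$ is the image of a multilinear Jordan polynomial if and only if it is the image of a covariant.
\end{thm}
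\begin{proof}
Let $\Phi:H^d\to H$ be a covariant. Denote by $Y$ the list of variables of $w_1,\dots,w_N$, and by $U$ the non-empty Zariski open set of their values in $\overline{H}$ for which the $w_j$ form a basis. The trace form is non-degenerate, so there are unique regular functions $\rho_{\mathbf{i},j}$ on $U$, with $\mathbf{i}=(i_1,\dots,i_d)$, such that
\begin{equation}\label{expand}
\Phi(x_1,\dots,x_d)=\sum_{\mathbf{i},j}\rho_{\mathbf{i},j}(Y)\,\tr(x_1\circ w_{i_1})\cdots\tr(x_d\circ w_{i_d})\,w_j\ .
\end{equation}

Let $\pi$ be the morphism on $U$ whose components are the functions $\tr(w_i\circ w_j)$ and $\tr((w_i\circ w_j)\circ w_k)$. These functions determine the structure constants of $\overline{H}$ in the basis $(w_j)$. If $\pi(Y)=\pi(Y')$, the linear map sending each $w_j(Y)$ to $w_j(Y')$ is thus an automorphism of $\overline{H}$, hence an orthogonal conjugation. The covariance of $\Phi$ and the uniqueness in (\ref{expand}) then give $\rho_{\mathbf{i},j}(Y)=\rho_{\mathbf{i},j}(Y')$.

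It follows that the projection from the closure of the image of $(\pi,\rho_{\mathbf{i},j})$ to the closure of the image of $\pi$ is generically injective. In characteristic zero it is birational, so $\rho_{\mathbf{i},j}$ is a rational function of the components of $\pi$. Clearing denominators, we find $h\neq0$ and $h_{\mathbf{i},j}$ in $R\otimes_F\Fb$, depending only on $Y$, such that
\[h(Y)\,\Phi(x_1,\dots,x_d)=\sum_{\mathbf{i},j}h_{\mathbf{i},j}(Y)\,\tr(x_1\circ w_{i_1})\cdots\tr(x_d\circ w_{i_d})\,w_j\ .\]
Expanding this polynomial identity in a basis of $\Fb$ over $F$, we may assume that $h$ and the $h_{\mathbf{i},j}$ are in $R$. By Proposition \ref{prop-frame}, the map $h\Phi$ is then given by a Jordan polynomial.

We take the component of this polynomial that is linear in each $x_k$ and whose multidegree in $Y$ is that of a non-zero component of $h$, and we linearise it in $Y$. The result is a multilinear Jordan polynomial giving the map $\widetilde{h}\Phi$, where $\widetilde{h}$ is a non-zero multilinear form in variables distinct from the $x_k$. The form $\widetilde{h}$ takes the value $1$, and the image of $\Phi$ is stable under scalars. So $\widetilde{h}\Phi$ and $\Phi$ have the same image.
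\end{proof}

\subsection{Vector variables in odd size.}
We now assume that $n=2m+1$. Then $O_n=SO_n\times\{\pm I\}$, and $-I$ acts trivially by conjugation. The automorphism group of $\overline{H}$ is therefore $SO_n(\Fb)$, which acts on vectors. This allows us to use elements of $V=F^n$ as variables.

\begin{prop}\label{prop-vec}
Let $W_1,\dots,W_d$ be finite direct sums of copies of $V$ and of the trivial representation $F$. The image of an $SO_n$-equivariant multilinear map $\Psi:W_1\times\dots\times W_d\to H$ is the image of a multilinear Jordan polynomial.
\end{prop}
\begin{proof}
It is enough to construct, for each such sum $W$, a surjective equivariant multilinear map from a power of $H$ to $W$. Indeed, composing $\Psi$ with such maps in disjoint sets of variables gives a covariant with the same image, and Theorem \ref{thm-cov} applies.

We identify skew matrices with $\Lambda^2V$ by $K_{ij}\mapsto e_i\wedge e_j$. For $\xi=(x_1,y_1,\dots,x_m,y_m)\in H^{2m}$, we define $\nu(\xi)\in V$ by
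\[[x_1,y_1]\wedge\dots\wedge[x_m,y_m]\wedge v=(\nu(\xi),v)\ e_1\wedge\dots\wedge e_n\qquad\text{for all $v\in V$,}\]
and we set
\[\kappa(\xi)=\prod_{i=1}^m\bigl(n\tr(x_iy_i)-\tr x_i\,\tr y_i\bigr)\,,\qquad \tau(\xi)=\prod_{i=1}^m\tr x_i\,\tr y_i\ .\]
These three maps are multilinear and $SO_n$-equivariant. By (\ref{units}), $\nu$ takes as values all multiples of each $e_i$, and $\kappa$ takes all values in $F$. Neither $\nu$ nor $\kappa$ changes when scalar matrices are added to the arguments, so these values are also attained with $\tau(\xi)=1$.

Let $b_1,\dots,b_q$ be the standard basis of $W$. For each $l$, let $\theta_l:H^{2m}\to W$ be $\nu$ or $\kappa$, followed by the inclusion of the summand containing $b_l$. The map
\[(\xi_1,\dots,\xi_q)\ \mapsto\ \sum_{l=1}^q\theta_l(\xi_l)\prod_{k\neq l}\tau(\xi_k)\]
is multilinear, equivariant and surjective.
\end{proof}

A symmetric matrix of rank $r$ defines a non-degenerate quadratic form on the quotient of $F^n$ by its kernel. We call the matrix isotropic if this form has a non-trivial zero.

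\begin{thm}\label{thm-det}
Let $F$ have characteristic zero, let $n\geq3$ be odd and let $2\leq r\leq n$. There is a multilinear Jordan polynomial whose image on $H_n(F)$ consists of the matrices of rank less than $r$ together with the isotropic matrices of rank $r$. In particular:
\begin{itemize}
\item over $\mathbb{C}$, the variety of symmetric matrices of rank at most $r$ is an image;
\item over $\mathbb{R}$, the set of symmetric matrices that are neither positive definite nor negative definite is an image.
\end{itemize}
\end{thm}
\begin{proof}
We take $r$ variables $(u_i,t_i)\in V\oplus F$ and one variable $(c_{ij})_{i<j}\in F^{r(r-1)/2}$, and we apply Proposition \ref{prop-vec} to
\[\Psi=\sum_{i<j}c_{ij}\,(u_iu_j^T+u_ju_i^T)\prod_{k\neq i,j}t_k\ .\]
The values of $\Psi$ are the matrices $PCP^T$, where $P$ is any $n\times r$ matrix and $C$ is any symmetric $r\times r$ matrix with zero diagonal. Such a value has rank at most $r$. If its rank is $r$, its quadratic form is equivalent to that of $C$, which is isotropic.

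Conversely, let $S$ be a non-zero matrix of the set described in the statement, and let $\rho$ be its rank. Write $S=P_0\,\mathrm{diag}(a_1,\dots,a_\rho)\,P_0^T$ with all $a_i\neq0$. If $\rho<r$, we complete the diagonal matrix to size $r$ with the entries $-a_1,1,\dots,1$, and we complete $P_0$ with zero columns. In all cases we get $S=PCP^T$ with $C$ invertible, isotropic and of size $r$. A non-degenerate isotropic quadratic space has a basis of isotropic vectors, so $C$ is congruent to a matrix with zero diagonal. Hence $S$ is a value of $\Psi$.

Over $\mathbb{C}$, every matrix of rank at least two is isotropic. The real statement is the case $r=n$.
\end{proof}

\begin{rem}
For $F=\mathbb{C}$ and $r=2$, the image is a variety of dimension $2n-1$ which spans $H_n(\mathbb{C})$. With Theorem \ref{thm-9}, this shows that the weak form of the conjecture, which only asks the Zariski closure of the image to be a vector space, fails for $n=4$ and for every odd $n\geq3$.
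\end{rem}

\section{Conclusion}\label{sec-concl}

Together with \cite{MYS}, Theorem \ref{thm-9} shows that the L'vov--Kaplansky conjecture holds for $H_n(\mathbb{R})$ exactly when $n\leq2$. Together with \cite{MO}, Theorem \ref{thm-4} shows that the least degree of a real counterexample is four.

Several questions are not answered here. Over $\mathbb{C}$, we only know that the least degree of a counterexample lies between four and nine. For even $n\geq6$, we do not know whether every image on $H_n(\mathbb{C})$ is Zariski dense in its span. By Theorem \ref{thm-cov}, this is now a question about the covariants of the orthogonal group alone.

Our results do not decide the original associative conjecture, nor its analogues for the other simple Jordan algebras of rank at least three. Both of our constructions use a non-trivial representation of the automorphism group that is smaller than the space of traceless elements, namely the skew matrices or the vectors. For the algebra $M_n(\mathbb{C})$ there is no such representation, and a counterexample would require another mechanism.

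\end{document}
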